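\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On an Explicit Ramified Cover of Poonen's Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
The \'etale-Brauer obstruction does not account for every failure of the local-global principle, as Poonen showed with a family of Ch\^atelet surfaces over a curve. Schlank's theorem says that, over a global field without real places and under a hypothesis on the curve, this failure is accounted for by the Brauer-Manin obstruction on a ramified cover. We give a short proof using an explicit cover of degree $16$. The only Brauer classes needed on the cover are those that come from the curve. One more square root removes the restriction on real places.

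\tableofcontents

\section{Introduction}
Let $k$ be a global field with ad\`ele ring $\AAA$, and let $X$ be a nice (that is, smooth, projective and geometrically integral) $k$-variety. It can happen that $X(\AAA)\neq\emptyset$ while $X(k)=\emptyset$. Manin \cite{Man71} explained many such examples by an intermediate set $X(\AAA)^{\Br}$, and Skorobogatov \cite{Sko99} obtained a smaller set $X(\AAA)^{\et,\Br}$ by passing to \'etale covers. In 2008 Poonen \cite{Poo10} found a threefold $X$, fibred in Ch\^atelet surfaces over a curve $C$, which has no rational point although $X(\AAA)^{\et,\Br}\neq\emptyset$.

In 2009 Schlank \cite{Sch09} allowed the covers to ramify along a divisor $D$ with $D(k)=\emptyset$. His main theorem, announced in \cite[\S2.2]{Sch09}, is that $D$ can be chosen so that the resulting obstruction set of Poonen's threefold is empty. He assumes that $k$ has no real places and that the Brauer-Manin obstruction cuts out $C(k)$. His argument replaces $C$ by an $S_4$-cover and transfers the hypothesis to that cover by theorems of Stoll. It then compares Picard groups and uses the Hochschild-Serre spectral sequence to lift Brauer classes from a fibre to the threefold. Corwin and Schlank \cite{CS20} later returned to the example and to this obstruction, in the setting of Zariski open covers and \'etale homotopy.

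We keep Schlank's first step, which uses $\Br C$ to push an adelic point into the special fibres. We then choose the cover so that these fibres have no adelic points at all, on any twist. No Brauer class has to be lifted, and neither Stoll's theorems nor the Picard group of a threefold is needed. Beyond the classical description of the Brauer group of a Ch\^atelet surface, the arithmetic consists of Chebotarev's theorem for two quadratic extensions and Hilbert reciprocity.

The proof is in \S\S\ref{sec:con}--\ref{sec:proof}. In \S\ref{sec:real} we allow real places, as Schlank expected one could. Our divisor differs from his, so in \S\ref{sec:open} we also treat his divisor. That section is not used in the main proof.

The substitutions we make are those of classical $2$-descent. They are a finite analogue of the descent on Ch\^atelet surfaces in \cite{CCS80}, and taking roots of the two factors of a norm separately is borrowed from Kawamata's covering trick. The relation between such covers and Brauer classes is studied in general by Harari and Skorobogatov \cite{HS13} and by Demeio \cite{Dem21}. They work with smooth varieties, whereas here the singular points of the cover must be excluded too.

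\section{The Obstruction Given by Ramified Covers}
We recall the definitions of \cite[\S2.2]{Sch09}.

\begin{defn}\label{d:quasi}
Let $G$ be a finite \'etale $k$-group and $D\subset X$ an effective divisor. A \emph{$G$-quasi-torsor unramified outside $D$} is a surjective quasi-finite morphism $\pi:Y\to X$, with an action of $G$ on the $X$-scheme $Y$, which is a $G$-torsor over $X\setminus D$.
\end{defn}

Each $\sigma\in H^1(k,G)$ gives a twist $\pi^\sigma:Y^\sigma\to X$. If $D(k)=\emptyset$, then every rational point of $X$ lifts to some twist. So $X(k)$ is contained in
$$X(\AAA)^{\et,\Br\sim D}:=\bigcap_{\pi}\ \bigcup_{\sigma\in H^1(k,G)}\pi^\sigma\bigl(Y^\sigma(\AAA)^{\Br}\bigr),$$
where $\pi$ runs over the quasi-torsors unramified outside $D$.

\section{Poonen's Threefold}\label{sec:poonen}
From now on $k$ has characteristic different from $2$. Places of $k$ are denoted by $\p$. Let $a\in k^\times$, and let $P_\infty,P_0\in k[w,x]$ be coprime separable quartic forms. Let $V$ be the Ch\^atelet surface
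$$y^2-az^2=P_\infty(w,x)\,r^2,$$
a conic bundle over $\PP^1$ with fibre coordinates $(y:z:r)$. As in \cite[\S4 and \S7]{Sch09}, the data are such that
$$V(\AAA)\neq\emptyset,\qquad V(\AAA)^{\Br}=\emptyset.$$
Over a number field this just says that $V$ violates the Hasse principle \cite{CSS87}. Poonen constructs such surfaces over every $k$ in \cite[Proposition 5.1 and \S11]{Poo09}.

Let $C$ be a nice curve with $C(k)$ finite and nonempty. Let $F\subset\PP^1$ be the finite set of $(u:v)$ for which $u^2P_\infty+v^2P_0$ has a multiple root. Let $\gamma=(u:v):C\to\PP^1$ be a dominant morphism, \'etale above $F$, which sends $C(k)$ to $\infty=(1:0)$. Poonen's threefold is the nice conic bundle $X$ over $C\times\PP^1$ given by
$$y^2-az^2=(u^2P_\infty+v^2P_0)\,r^2 .$$
The locus $v=0$ in $X$ is $\gamma^{-1}(\infty)\times V$.

We shall assume:
\begin{equation}\tag{$*$}
\text{each point of $C(\AAA)^{\Br}$ agrees at all finite places with a point of $C(k)$.}
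\end{equation}
This follows from Schlank's hypothesis $C(k)=C(\AAA)^{\Br}_\bullet$, where the bullet means that archimedean points are replaced by their connected components. The two are equivalent when $k$ has no real places.

\begin{thm}\label{t:main}
Assume $(*)$. There are a divisor $D\subset X$ with $D(k)=\emptyset$ and a finite quasi-torsor over $X$, unramified outside $D$, all of whose twists have empty Brauer-Manin set. In particular
$$X(\AAA)^{\et,\Br\sim D}=\emptyset.$$
\end{thm}

The facts we need about $V$ are classical (compare \cite[\S7.1]{Sko01}). We include the argument, since it is usually written in characteristic zero.

\begin{lem}\label{l:chat}
\begin{enumerate}
\item[(i)] The element $a$ is not a square, and $P_\infty=Q_1Q_2$ for quadratic forms $Q_1,Q_2$ over $k$. None of $Q_1$, $Q_2$, $Q_1-Q_2$ has a zero in $\PP^1(k)$.
\item[(ii)] The class $\cA=(a,Q_1/w^2)=(a,Q_2/w^2)$ lies in $\Br V$, and every $(M_\p)\in V(\AAA)$ satisfies $\sum_\p\inv_\p\cA(M_\p)\neq0$.
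\end{enumerate}
\end{lem}

\begin{proof}
Since $V(k)=\emptyset$, the element $a$ is not a square, and no value of $P_\infty$ on $k^2\setminus\{0\}$ is zero or a square. In particular the irreducible factors $Q$ of $P_\infty(1,x)$ have even degree.

We claim that every class in $\Br V$ is a sum of a constant class and classes $(a,Q)$. As $V$ becomes rational over $k(\sqrt a)$, twice the class is constant, so we may assume that it is $2$-primary. The generic fibre of $V\to\PP^1$ is a conic, so the class comes from a $2$-primary $b\in\Br k(x)$. Each residue of $b$ becomes trivial on the components of the corresponding fibre. So it is trivial, except at a point $Q=0$, where it may equal $a$. Subtracting suitable classes $(a,Q)$ makes $b$ unramified on $\PP^1$, hence constant. This proves the claim.

The class $(a,P_\infty/w^4)$ vanishes on $V$, and $V(\AAA)\neq V(\AAA)^{\Br}$. So $P_\infty$ is reducible, say $P_\infty=Q_1Q_2$, and $\cA$ generates $\Br V$ modulo constants. This gives (ii). Finally, $P_\infty$ would take a square value at a rational zero of $Q_1-Q_2$.
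\end{proof}

The value of $\cA$ at a point $M$ is $(a,Q_j(M))$, for either $j$ with $Q_j(M)\neq0$. There is always such a $j$, because $P_\infty$ is separable.

\section{The Cover}\label{sec:con}
Let $L=k(\sqrt a)$, with norm $N$. The class $\cA$ would become constant if we could write $Q_i=d_it_i^2$, with constants $d_i$ whose product is a norm from $L$. On $X$ the quartic no longer factors. However, we can adjoin two quantities whose product is the quartic and whose sum is $Q_1+Q_2$. Where $v=0$, they are $Q_1$ and $Q_2$ in some order.

Let $X_0\subset X$ be the open set $u\neq0$. On $X_0$ we normalize $u=1$ and put
$$s=Q_1Q_2+v^2P_0,\qquad R=Q_1+Q_2 .$$
Let $U\subset X_0$ be the open set $r\,s\,(R^2-4s)\neq0$, and let $D$ be the divisor $X\setminus U$. A rational point of $D$ would have $v=0$, and so would satisfy $r\,Q_1Q_2(Q_1-Q_2)=0$. Since $r=0$ forces $a$ to be a square, Lemma \ref{l:chat}(i) shows that $D(k)=\emptyset$.

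Let $\cM$ be the pull-back of $\mathcal O(1)$ under $(w:x):X\to\PP^1$. On $U$ we normalize $r=1$, so that $y$, $z$ and $R$ are sections of $\cM^{\otimes2}$. Define $Y_U\to U$ by the equations
\begin{equation}\label{e:cover}
\eta^2=y+\sqrt a\,z,\qquad t_1t_2=N\eta,\qquad t_1^2+t_2^2=R,
\end{equation}
with unknowns $t_1,t_2$ in $\cM$ and $\eta$ in $\cM\otimes_kL$. They imply $(N\eta)^2=s$ and
\begin{equation}\label{e:disc}
(t_1^2-t_2^2)^2=R^2-4s.
\end{equation}
The group
$$G_0=\{(\zeta,\epsilon_1,\epsilon_2)\in\Res_{L/k}\mu_2\times\mu_2\times\mu_2:\ \epsilon_1\epsilon_2=N\zeta\}$$
acts on $(\eta,t_1,t_2)$ by multiplication. Together with the exchange of $t_1$ and $t_2$, this gives an action of a group $G=G_0\rtimes\ZZ/2$ of order $16$.

\begin{lem}
The morphism $Y_U\to U$ is a $G$-torsor.
\end{lem}

\begin{proof}
The first equation in \eqref{e:cover} defines a finite \'etale cover of degree $4$, since $s\neq0$. The other two are equivalent to $(t_1\pm t_2)^2=R\pm2N\eta$. They define a further finite \'etale cover of degree $4$, since $R^2-4s\neq0$. The action of $G$ is free, because $t_1t_2=N\eta\neq0$ and $t_1^2\neq t_2^2$.
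\end{proof}

Let $Y$ be the normalization of $X$ in $Y_U$. It is a finite $G$-quasi-torsor unramified outside $D$, and all its twists are normal. Write $Y^\sigma_\infty$ for the locus $v=0$ in $Y^\sigma$. It is nonempty, lies above $X_0$, and maps to $V$.

\section{Reduction to the twists by $G_0$}

\begin{lem}\label{l:red}
If $Y^\sigma_\infty$ has a point over every completion of $k$, then $\sigma$ comes from $H^1(k,G_0)$.
\end{lem}

\begin{proof}
Let $d\in k^\times$ represent the image of $\sigma$ in $H^1(k,G/G_0)=k^\times/k^{\times2}$. We must show that $d$ is a square. The section $t_1^2-t_2^2$ is fixed by $G_0$ and changes sign under the exchange. By \eqref{e:disc}, the twist $Y_U^\sigma$ therefore carries a section $m$ of $\cM^{\otimes 2}$ with $dm^2=R^2-4s$. By normality $m$ is regular above all of $X_0$. On $Y^\sigma_\infty$ the equation reads
$$dm^2=(Q_1-Q_2)^2 .$$
Suppose that $d$ is not a square. A group is never the union of two proper subgroups. So Chebotarev's theorem gives a place $\p$ that is inert both in $k(\sqrt d)$ and in the quadratic splitting field of $Q_1-Q_2$. At a $k_\p$-point the right side is then a nonzero square, and the left side is not.
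\end{proof}

\section{The proof that $Y^\sigma(\AAA)^{\Br}=\emptyset$}\label{sec:proof}

\begin{lem}\label{l:key}
For every $\sigma\in H^1(k,G)$ there is a place $\p$ with $Y^\sigma_\infty(k_\p)=\emptyset$.
\end{lem}

\begin{proof}
Suppose not. Forgetting $\epsilon_2$ identifies $G_0$ with $\Res_{L/k}\mu_2\times\mu_2$. So by Lemma \ref{l:red}, $\sigma$ comes from a pair
$$(\delta,d_1)\in H^1(k,G_0)=L^\times/L^{\times2}\times k^\times/k^{\times2}.$$
Choose representatives and put $d_2=N\delta/d_1$. Then $(a,d_1)=(a,d_2)$ in $\Br k$. The twist is obtained by scaling $\eta,t_1,t_2$ by $\sqrt\delta$, $\sqrt{d_1}$, $N(\sqrt\delta)/\sqrt{d_1}$. Thus $Y^\sigma_U$ is given by
$$\delta\eta^2=y+\sqrt a\,z,\qquad t_1t_2=N\eta,\qquad d_1t_1^2+d_2t_2^2=R .$$
We have $d_1t_1^2\cdot d_2t_2^2=N(\delta\eta^2)=s$. Hence, for an indeterminate $T$,
\begin{equation}\label{e:roots}
(T-d_1t_1^2)(T-d_2t_2^2)=T^2-RT+s .
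\end{equation}
In particular $t_1$ and $t_2$ are integral over $X_0$. By normality they are regular, and \eqref{e:roots} holds, above all of $X_0$. On $Y^\sigma_\infty$ the right side is $(T-Q_1)(T-Q_2)$.

For each $\p$ take a point of $Y^\sigma_\infty(k_\p)$, and let $M_\p\in V(k_\p)$ be its image. Choose $j$ with $Q_j(M_\p)\neq0$. By \eqref{e:roots}, $Q_j(M_\p)$ is $d_1$ or $d_2$ times a square. In both cases $\cA(M_\p)=(a,d_1)$ in $\Br k_\p$. Hilbert reciprocity now gives
$$\sum_\p\inv_\p\cA(M_\p)=\sum_\p\inv_\p(a,d_1)=0,$$
contrary to Lemma \ref{l:chat}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} when $k$ has no real places]
A point of $Y^\sigma(\AAA)^{\Br}$ maps to $C(\AAA)^{\Br}$. By $(*)$, its components at the finite places lie on $Y^\sigma_\infty$. Being nonempty, $Y^\sigma_\infty$ also has points at the complex places. This contradicts Lemma \ref{l:key}.
\end{proof}

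This completes the proof of Schlank's theorem.

\section{Real places}\label{sec:real}
Hypothesis $(*)$ says nothing about real points. We confine them to a neighbourhood of $\infty$ by a double cover. A similar device appears in \cite[\S7]{Poo09}.

\begin{proof}[Proof of Theorem \ref{t:main} when $k$ has real places]
For a real place $\p$, the image of $Y^\sigma(k_\p)$ under $(u:v)$ is a compact subset of $\PP^1(\mathbb R)$. It depends only on the class of $\sigma$ in the finite set $H^1(k_\p,G)$. So only finitely many images occur as $\p$ and $\sigma$ vary. Choose an integer $n\geq1$ such that each of them either contains $\infty$ or misses the interval $u^2\geq n^2v^2$.

For $c\in k^\times$, let $\Gamma_c\to\PP^1$ be the double cover $ch^2=u^2-n^2v^2$. Then $Y\times_{\PP^1}\Gamma_1$ is a finite $(G\times\mu_2)$-quasi-torsor. It is unramified outside $D\cup\{u^2=n^2v^2\}$, a divisor which still has no rational point. Its twists are the schemes $Y^\sigma\times_{\PP^1}\Gamma_c$.

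Take a point in the Brauer-Manin set of such a twist. By $(*)$ it has $v=0$ at every finite place. So $c$ is a square at every finite place, and hence a square in $k$. The real components therefore satisfy $u^2\geq n^2v^2$. By the choice of $n$, the scheme $Y^\sigma_\infty$ has a point at each real place. It also has points at the finite and complex places, contrary to Lemma \ref{l:key}.
\end{proof}

\section{Open subvarieties and Schlank's divisor}\label{sec:open}
Restricting the cover in Theorem \ref{t:main} gives $(X\setminus D)(\AAA)^{\et,\Br}=\emptyset$. Schlank works instead with the divisor $D_0\subset X$ lying above $F$. For completeness we prove both of his conclusions for $D_0$. We use his $S_4$-cover, and replace the comparison of Picard groups by an explicit quaternion algebra. In this section only, we need two results on curves.
\begin{enumerate}
\item[(a)] Let $k$ be a totally imaginary number field. If $C$ satisfies $(*)$, then so does every nice curve with a nonconstant morphism to $C$ \cite[Corollary 7.3 and Proposition 8.5]{Sto07}.
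\item[(b)] Let $k$ be a global function field. Then $E(\AAA)^{\Br}=E(k)$ for every affine variety $E$ \cite{HV13}.
\end{enumerate}

\begin{prop}
Assume $(*)$, and assume that $k$ has no real places. Then $(X\setminus D_0)(\AAA)^{\et,\Br}$ and $X(\AAA)^{\et,\Br\sim D_0}$ are empty.
\end{prop}

\begin{proof}
The curve $C'=C\setminus\gamma^{-1}(F)$ is affine and contains $C(k)$. The orderings of the roots of $u^2P_\infty+v^2P_0$ form an $S_4$-torsor over $C'$. Twist it so that it has a rational point, and let $E_0$ be the connected component through that point. Then $E_0$ is geometrically connected, and it is a torsor over $C'$ under its stabilizer. Let $E$ be any twist of this torsor and put $W=X\times_CE$. For the first assertion it suffices to show that $W(\AAA)^{\Br}=\emptyset$.

Take a point of $W(\AAA)^{\Br}$. By (b), or by (a) applied to the smooth completion $E^c$ of $E$, its finite components lie above a single point $p\in E(k)$. Complex components do not affect the Brauer-Manin pairing. So we may assume that the whole point lies in the fibre $W_p\cong V$. By Lemma \ref{l:chat}(ii), we reach a contradiction once we extend $\cA$ from $W_p$ to $W$.

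Over a separable closure of $k$, the four roots are morphisms $E\to\PP^1$. Choose, locally on $E$, linear forms $\ell_1,\dots,\ell_4$ defining them. The twelve quadratic forms
$$\sqrt{\disc Q_1}\ \frac{\ell_i\ell_j}{\det(\ell_i,\ell_j)}\qquad(i\neq j)$$
do not depend on these choices. They are exactly the quadratic factors of the quartic with discriminant $\disc Q_1$, so the Galois group permutes them. Just one of them, say $q$, equals $Q_1$ at $p$, and so $q$ is defined over $k$. Write $u^2P_\infty+v^2P_0=qq'$. Then $q$ and $q'$ are sections of squares of line bundles, and they have no common zero. The classes $(a,q)$ on $\{q\neq0\}$ and $(a,q')$ on $\{q'\neq0\}$ agree at the generic point of the smooth variety $W$. They therefore glue to the required extension.

For the second assertion, take $(X\times_CE_0)\sqcup D_0\to X$, with the trivial action on $D_0$. It satisfies Definition \ref{d:quasi}, although it is not finite. Its twists are the schemes $W\sqcup D_0$. By $(*)$, a point in the Brauer-Manin set of such a twist has all its finite components on $W$. Moving its complex components to $W$ would give a point of $W(\AAA)^{\Br}$.
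\end{proof}

\begin{rem}
In \cite[Lemma 7.2]{Sch09} the extension is asserted over the projective threefold $X\times_CE^c$. We do not claim this intermediate statement, for the following reason. Suppose, in characteristic zero, that at a closed point $e\in E^c$ a root of $q$ meets a root of $q'$, and no other roots coincide. Above $e$ the threefold has a node $y^2-az^2=\lambda\lambda'$, where $\lambda,\lambda'$ are local equations of the two roots. The divisors used in \cite[\S8]{Sch09} that pass through the node are not Cartier there. After blowing up the node, the residues of $(a,q)$ along the exceptional quadric and along the fibre over $e$ differ by $a\in k(e)^\times/k(e)^{\times2}$. Adding a class from $\Br k(E)$ does not change this difference. So no such modification of $(a,q)$ extends unless $a$ is a square in $k(e)$. The proof of Theorem \ref{t:main} avoids this difficulty, because it extends no Brauer class.
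\end{rem}

\end{document}
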